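\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\U}{{\rm U}}
\newcommand{\MNC}{M_{\rm NC}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\GeV}{\,{\rm GeV}}
\begin{document}

\title{Defects of the Traceless Photon in Noncommutative Standard Model Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In noncommutative models with gauge group $\U(N_1)\times\dots\times\U(N_m)$, ultraviolet/infrared mixing is thought to affect only the trace-U(1) factors. A photon built from traceless generators would then be safe, and universal extra dimensions, which decouple the remaining trace-U(1)'s, would allow a noncommutativity scale of a few TeV. We show that this protection is lost when the gauge symmetry is broken. We compute the Lorentz violating part of the one-loop polarisation tensor in a general Higgs vacuum. If the gauge bosons are the only massless adjoint or bifundamental states, then every massless U(1) field is defective, for any choice of soft terms. For a traceless photon the defect is governed by a quartic supertrace, which we evaluate in closed form for breaking by fundamental and bifundamental Higgs fields. For a Pati--Salam field content with equal couplings it is at least $\frac{14}{3}m_W^4\cos^22\beta$. Kaluza--Klein towers amplify the defect. For a supertrace of size $m_W^4$ and a sub-Planckian compactification scale, one extra dimension requires $\MNC\gtrsim2\times10^{13}$ GeV. Two extra dimensions give one photon polarisation a $\theta$-independent mass and are excluded for every $\MNC$.
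\end{abstract}

\section{Introduction}

A gauge theory on a space with
\begin{equation}
[x^\mu,x^\nu]=i\theta^{\mu\nu}
\end{equation}
can be defined by multiplying all fields with the Weyl--Moyal star product. We use this formulation, keep all orders in $\theta$, and take $\theta^{0i}=0$. Three features then shape any attempt to embed the Standard Model:
\begin{enumerate}
\item the gauge group is a product $\U(N_1)\times\dots\times\U(N_m)$;
\item matter is adjoint, bifundamental or (anti)fundamental \cite{nogo};
\item nonplanar loops mix the ultraviolet with the infrared (UV/IR mixing) \cite{MRS,MST}.
\end{enumerate}
The last feature adds a Lorentz violating structure to the polarisation tensor,
\begin{equation}\label{pol}
\Pi_{\mu\nu}=\Pi_1\,(k^2\delta_{\mu\nu}-k_\mu k_\nu)+\Pi_2\,\frac{\tilde k_\mu\tilde k_\nu}{z^2},
\qquad \tilde k_\mu=\theta_{\mu\nu}k^\nu,\quad z=|\tilde k| .
\end{equation}
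A nonzero $\Pi_2$ moves the polarisation along $\tilde k$ off the light cone and leaves the other one unchanged. We call this a defect. For a wave of frequency $\omega$ we write $z=\omega/\MNC^2$, which defines a direction dependent noncommutativity scale.

In an unbroken $\U(N)$ theory only the trace-U(1) has a defect at one loop \cite{Armoni}. With softly broken supersymmetry it is a mass of the order of the soft terms \cite{AGVM}. Khoze and Levell therefore built the hypercharge from traceless generators \cite{KL}. Jaeckel, Khoze and Ringwald showed that the Higgs mechanism always leaves a massless trace-U(1) as well \cite{JKR}. The resulting picture, assembled by Abel, Jaeckel, Khoze and Ringwald in \cite{source}, has two cases.
\begin{itemize}
\item[(a)] The photon has a trace admixture. It then inherits the Lorentz violating mass, or a birefringence if there is a UV cutoff \cite{AJKR2}.
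\item[(b)] The photon is traceless and is taken to have no defect. The model is constrained only through the additional trace-U(1)'s. In four dimensions these force $\MNC\gg M_{\rm P}$. With universal extra dimensions they decouple like a power, and $\MNC$ may be as low as a few TeV \cite{AJKR}.
\end{itemize}

Case (b) rests on a cancellation between the different components of an adjoint field. It is exact only when these components are degenerate, and the Higgs mechanism splits them. Here we take the splitting into account. The unbroken group always has the form $H=\U(\nu_1)\times\dots\times\U(\nu_r)$, and our first result is the following.

\medskip\noindent{\bf Statement 1.} {\it Suppose that the gauge bosons of $H$ are the only massless adjoint or bifundamental states of $H$. Then the one-loop matrix $\Pi_2$ of the $r$ massless U(1) fields, evaluated at $k^2=0$, is invertible for all $z>0$ outside a discrete set. No combination of these fields, even a momentum dependent one, is free of defects on an interval of momenta. This holds with or without Kaluza--Klein towers or a proper-time cutoff.}

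\medskip
Neither a trace admixture nor a nonzero $\Str M^2$ is assumed. The hypothesis says, in particular, that the photino and the other gauginos are massive.

To find the size of the defect, let $Q$ be the photon generator, and let $Q_L$ and $Q_R$ denote left and right multiplication by $Q$ on matrix valued fields. The relevant quantity is
\begin{equation}\label{Cdef}
\cC=\Str\,[Q_LQ_RM^4].
\end{equation}

\noindent{\bf Statement 2.} {\it Let $Q$ be traceless in a softly broken $\mathcal N=1$ theory. Then $\Str[Q_LQ_R]=\Str[Q_LQ_RM^2]=0$. If also $\tr(Q\langle\Phi\rangle)=0$ for every adjoint scalar $\Phi$, then $\cC$ is the quadratic form (\ref{Cformula}) in the D- and F-terms. Its coefficients do not depend on the soft terms.}

\medskip\noindent{\bf Statement 3.} {\it Let $Q$ be traceless in a softly broken $\mathcal N=1$ theory with $n$ universal extra dimensions of radius $R=1/M_c$ and no cutoff. As $z\to0$ at $k^2=0$,}
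\begin{equation}\label{law}
\Pi_2(Q,Q)=
\begin{cases}
\dfrac{\cC}{16\pi^2}\,z^2\ln z+O(z^2), & n=0,\\[2ex]
-\dfrac{\cC}{32\pi^2}\,(4\pi)^{n/2}\,\Gamma\!\left(\dfrac n2\right)R^nz^{2-n}+o(z^{2-n}), & n\ge1 .
\end{cases}
\end{equation}
The tower that hides the trace-U(1)'s therefore amplifies the defect of the photon itself. This closes the TeV window of \cite{source,AJKR} unless $\cC$ vanishes to extreme accuracy.

Several ingredients have precedents. The Bessel kernel for $\Pi_2$ appears in \cite{AGVM,AL}. Nonplanar couplings between different U(1) factors were found for orbifold quivers in \cite{ALU}. For $\mathcal N=4$ Yang--Mills theory, loops of $W$ bosons are known to give nonplanar $F^4$ couplings between the unbroken factors \cite{Liu}. The relation of UV/IR mixing to vacuum energy goes back to \cite{VR}; see also \cite{GSW}. Loop induced Lorentz violation in noncommutative QED was studied in \cite{ABDG,CCL}. To our knowledge the defect of a traceless photon, and the three statements above, have not been obtained before. Like the results of \cite{source}, they are one-loop statements.

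Statements 1, 2 and 3 are derived in Sects.~\ref{sec:higgs}, \ref{sec:traceless} and \ref{sec:extra}. The observational constraints follow in Sect.~\ref{sec:bounds}.

\section{UV/IR mixing in the Higgs vacuum}\label{sec:higgs}

\subsection{The unbroken subgroup}

We call the gauge factors nodes, and add a node $i=0$ with $N_0=1$ and no gauge field. Fundamentals and singlets then become bifundamentals and adjoints. Every field is a block of a matrix acting on $V=\bigoplus_{i=0}^m\mathbb C^{N_i}$. The action is a single trace of star products, with interactions of renormalisable type. We expand around a constant tree-level vacuum with non-negative squared masses.

Let $\mathcal A$ be the matrix algebra generated by the projectors on the nodes, the vacuum expectation values (vevs) and their conjugates. Let $V_0=\mathcal A\,\mathbb C^{N_0}$. Since $\mathcal A$ is closed under Hermitian conjugation,
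\begin{equation}\label{blocks}
V=V_0\oplus\bigoplus_{a=1}^r\mathbb C^{\nu_a}\otimes E_a ,
\end{equation}
where the $E_a$ are inequivalent irreducible representations of $\mathcal A$. A gauge transformation preserves the vacuum exactly when it commutes with $\mathcal A$. Being trivial on node $0$, it is then trivial on $V_0$. Schur's lemma gives $H=\prod_a\U(\nu_a)$.

Let $P_a$ project on the $a$th summand of (\ref{blocks}). There are no massless charged vector bosons in nature, so the photon generator is central in $H$:
\begin{equation}
Q=\sum_{a=1}^rq_aP_a,\qquad q_0\equiv0 .
\end{equation}
We call $Q$ traceless if its trace $\tr_iQ$ over each node vanishes.

Every mass term has the form $\tr(\delta\,A\,\delta'B)$, with fluctuations $\delta,\delta'$ and $A,B\in\mathcal A$. The squared mass matrices therefore commute with left and right multiplication by $P_a$ separately. Each particle carries a pair of labels $(a,b)$ and has electric charge $q_a-q_b$. Its antiparticle carries $(b,a)$. For two central generators $Q,Q'$ define the symmetric form
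\begin{equation}\label{Sdef}
\cS(t;Q,Q')=\Str\,[Q_LQ'_R\,e^{-tM^2}]=\sum_{\rm states}(-1)^F\,q_aq'_b\,e^{-tm^2}.
\end{equation}
The sum counts all physical polarisations of particles and antiparticles. From now on we adopt the hypothesis of Statement 1: in the sectors with $a,b\ge1$, only the gauge bosons of $H$ are massless.

\subsection{The polarisation tensor}

Take a background gauge field $Q\,b_\mu(x)$. It commutes with the vevs, which are thus covariantly constant. In the background $R_\xi$ gauge with $\xi=1$, the fluctuation operators of vectors, scalars and ghosts are $-D^2+M^2$ plus a spin term linear in the field strength. The fermions with $a,b\ge1$ are massive and couple vectorially to $H$, so their squared Dirac operator has the same form. A vector, its two ghosts and its Goldstone boson share one mass and count as $4-2+1$ states. A massless vector counts as $4-2$.

Let a background wave of momentum $k$ act on a fluctuation of momentum $p$. Left and right star multiplication give opposite phases, so the charge $q_a-q_b$ is replaced by
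\[
q_ae^{i\tilde k\cdot p/2}-q_be^{-i\tilde k\cdot p/2}.
\]
Since $k\cdot\tilde k=0$, both the bubble and the seagull graph contain the squared modulus of this expression,
\begin{equation}\label{weight}
q_a^2+q_b^2-2q_aq_b\cos(\tilde k\cdot p).
\end{equation}
The first two terms give the planar part, which is Lorentz invariant. The last term requires the Euclidean integral
\begin{align}
I_{\mu\nu}&=\int\!\frac{d^4p}{(2\pi)^4}\,e^{ip\cdot\tilde k}
\left[\frac{2\delta_{\mu\nu}}{p^2+m^2}-\frac{(2p+k)_\mu(2p+k)_\nu}{(p^2+m^2)((p+k)^2+m^2)}\right]\nonumber\\
&=\int_0^1\!dx\int_0^\infty\!\frac{dt}{(4\pi t)^2}\,e^{-z^2/4t}
\left\{2\delta_{\mu\nu}\big(e^{-tm^2}-e^{-t\Delta}\big)
+e^{-t\Delta}\Big[\frac{\tilde k_\mu\tilde k_\nu}{t}-t(1-2x)^2k_\mu k_\nu\Big]\right\},
\end{align}
where $\Delta=m^2+x(1-x)k^2$. Integration by parts in $x$ gives
\[
\int_0^1dx\,\big(e^{-tm^2}-e^{-t\Delta}\big)=\tfrac12tk^2\int_0^1dx\,(1-2x)^2e^{-t\Delta},
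\]
and hence
\begin{equation}\label{Imn}
I_{\mu\nu}=\int_0^1\!dx\int_0^\infty\!\frac{dt}{(4\pi t)^2}\,e^{-t\Delta-z^2/4t}
\left[t(1-2x)^2(k^2\delta_{\mu\nu}-k_\mu k_\nu)+\frac{\tilde k_\mu\tilde k_\nu}{t}\right].
\end{equation}
The spin matrices are traceless, so the spin term enters only through its square. That is proportional to the square of the field strength and contributes to $\Pi_1$ alone. For a state of helicity $h$ it replaces $(1-2x)^2$ by $(1-2x)^2-4h^2$.

Each state contributes with weight $\frac12(-1)^F$. We normalise the effective action as $\frac12\int b_\mu\Pi_{\mu\nu}b_\nu$, so that $\Pi_1(Q,Q)=1/e^2$ at tree level.

We include the two ultraviolet modifications of \cite{source} at once. As in \cite{AJKR}, universal extra dimensions replace each state by a tower with squared masses $m^2+j^2/R^2$, $j\in\mathbb Z^n$. A cutoff inserts $e^{-1/(4\Lambda^2t)}$ in the proper-time integral. Define
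\begin{equation}
\Theta(t)=\sum_{j\in\mathbb Z^n}e^{-tj^2/R^2},\qquad \rho^2=z^2+\Lambda^{-2}.
\end{equation}
On the light cone $k^2=0$ we then obtain
\begin{align}
\Pi_2(Q,Q')&=-\frac{z^2}{16\pi^2}\int_0^\infty\frac{dt}{t^3}\,e^{-\rho^2/4t}\,\Theta(t)\,\cS(t;Q,Q'),\label{master}\\
\Pi_1^{\rm np}(Q,Q')&=-\frac{1}{16\pi^2}\int_0^\infty\frac{dt}{t}\,e^{-\rho^2/4t}\,\Theta(t)\,
\Str\big[Q_LQ'_R(\tfrac13-4h^2)e^{-tM^2}\big].\label{pi1}
\end{align}
The large-$t$ logarithm that the massless gauge bosons produce in (\ref{pi1}) cancels against the planar part, by (\ref{weight}). Mixing with massive fields enters the massless propagators only at two-loop order.

In four dimensions without a cutoff, (\ref{master}) reads\footnote{This is the $K_2$ structure of \cite{AGVM} and of Sect.~5 of \cite{source}. Sect.~2.2 of \cite{source} quotes an additional $K_0$ term, leading to a contribution $m^2\ln(m^2z^2)$. Eq.~(\ref{Imn}) contains no such contribution.}
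\begin{equation}\label{bessel}
\Pi_2(Q,Q')=-\frac1{2\pi^2}\Str\big[Q_LQ'_R\,M^2K_2(Mz)\big].
\end{equation}
For pure U(1) theory this is the known pole $-2/(\pi^2z^2)$ \cite{MST}. For an unbroken $\U(N)$ the masses do not depend on the colour labels, so the supertrace is proportional to $\tr Q\,\tr Q'$. This is the usual restriction of UV/IR mixing to the trace-U(1). After symmetry breaking the masses depend on $(a,b)$ and the supertrace no longer factorises.

\subsection{Every massless U(1) is defective}

We can now prove Statement 1. Let $\mathcal M_{ab}(z)=\Pi_2(P_a,P_b)$. In (\ref{master}), $\cS$ is bounded and $\Theta(t)\le{\rm const}\,(1+t^{-n/2})$. Hence $\mathcal M$ is holomorphic for ${\rm Re}\,z^2>0$.

As $z\to\infty$, each massive state contributes a term proportional to $K_2(m\rho)$, and the sum of these terms is exponentially small. The massless states are the $2\nu_a^2$ gauge boson polarisations in each sector $(a,a)$. Therefore
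\begin{equation}
\lim_{z\to\infty}z^2\mathcal M_{ab}(z)=-\frac{2\nu_a^2}{\pi^2}\,\delta_{ab}.
\end{equation}
So $\det\mathcal M(z)$ is analytic and not identically zero, and its zeros are isolated. The field equation for the polarisation along $\tilde k$ is $(k^2\Pi_1+\Pi_2)\,b=0$. It has a nonzero solution with $k^2=0$ only if $\det\mathcal M(z)=0$. This proves the statement.

Exact supersymmetry escapes because it supplies massless gauginos. No tuning of the massive spectrum can take their place.

\section{The traceless photon and soft supersymmetry breaking}\label{sec:traceless}

Consider an $\mathcal N=1$ theory with chiral fields $\Phi_\alpha$, which are $N_{t(\alpha)}\times N_{s(\alpha)}$ matrices with kinetic terms $\tr\,\partial\Phi_\alpha^\dagger\partial\Phi_\alpha$. The cubic part of the superpotential is
\[
W_3=\tfrac13\sum y_{\alpha\beta\gamma}\tr(\Phi_\alpha\Phi_\beta\Phi_\gamma),
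\]
with $y$ cyclic. We allow supersymmetric masses, Fayet--Iliopoulos terms, scalar and gaugino soft masses, and holomorphic soft terms.

The generators are $T^A=g_it^A$ with $\tr t^At^B=\frac12\delta^{AB}$. The matrix $D_i=D^AT^A$ is the D-term in the fundamental representation of node $i$, and $D_0=0$. The F-terms are defined by $\delta W=\sum_\gamma\tr(\delta\Phi_\gamma F_\gamma)$.

\subsection{A counting rule}

Keep the couplings, $V_0$ and the $E_a$ fixed, and vary the multiplicities $\nu_a$ in (\ref{blocks}). The stationarity conditions are matrix equations that hold block by block, so the configuration remains stationary. The masses in the sector $(a,b)$ do not change, and their multiplicity is proportional to $\nu_a\nu_b$, with $\nu_0\equiv1$.

Any ordinary supertrace is thus a quadratic polynomial in the $\nu_a$. Under the substitution $\nu_a\to\nu_a(1+\epsilon q_a)$,
\begin{equation}\label{rule}
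\Str[Q_LQ_R\,f(M^2)]=\text{coefficient of }\epsilon^2\text{ in }\Str f(M^2).
\end{equation}
For $X\in\mathcal A$ the same substitution gives $\tr X\to\tr X+\epsilon\tr(QX)$.

An identity for $\Str M^{2p}$ that is valid for all ranks is a polynomial identity in the $\nu_a$. It therefore yields $\Str[Q_LQ_RM^{2p}]$ through the replacement
\begin{equation}\label{replace}
\tr X\,\tr Y\ \longrightarrow\ \tr(QX)\,\tr(QY).
\end{equation}
For traceless $Q$, every term with an explicit factor $N_i=\tr_i1$ drops out.

The number of states depends only on the ranks, so $\Str[Q_LQ_R]=0$. The mass sum rule \cite{FGP}, with soft terms included, reads
\begin{equation}\label{strm2}
\Str M^2=2\sum_\alpha\Big[N_{s(\alpha)}\tr D_{t(\alpha)}-N_{t(\alpha)}\tr D_{s(\alpha)}
+m^2_{\alpha\alpha}N_{s(\alpha)}N_{t(\alpha)}\Big]-2\sum_i|m_{\lambda_i}|^2N_i^2 .
\end{equation}
Each term contains a rank, so $\Str[Q_LQ_RM^2]=0$ as well. This is the first part of Statement 2. Tracelessness removes these two moments, but not the next one.

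\subsection{The quartic supertrace}

Now assume $\tr(Q\langle\Phi\rangle)=0$ for all adjoint scalars. This is automatic if only fundamentals and bifundamentals have vevs, as in \cite{KL}.

$\Str M^4$ is a sum of products of two traces, of total degree at most four in the vevs. A trace of degree zero or one is annihilated by (\ref{replace}). Only products of two quadratic traces survive, and these contain no dimensionful parameter. We may therefore set all masses and soft terms to zero and compute the quartic polynomial for arbitrary field values. This polynomial is essentially the one of \cite{BFMPS}. We derive it in the form that we need.

Collect the scalars in a vector $\phi^I$, and let $Y_{IJK}=W_{IJK}$ and $\bar F^I=(W_I)^*$. Define
\begin{gather*}
\cW=(W_{IJ}),\quad u^A=T^A\phi,\quad S_{AB}=u^{A\dagger}u^B,\quad U=\sum_Au^Au^{A\dagger},\\
\cD=D^AT^A,\quad C_2=T^AT^A,\quad \cY^L{}_I=\bar Y^{LJK}Y_{IJK},
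\end{gather*}
where $T^A$ now acts on $\phi$. The vector and fermion mass matrices are
\[
M_V^2=S+S^T,\qquad M_F=\begin{pmatrix}\cW&\sqrt2\,\bar u\\ \sqrt2\,\bar u^T&0\end{pmatrix}.
\]
The scalar Hessian has the Hermitian block $K=\cW^\dagger\cW+U+\cD$ and the holomorphic block $B=Y\bar F+\sum_A\bar u^A\bar u^{A\,T}$. Then
\[
\Str M^4=2\tr K^2+2\tr B^\dagger B+3\tr M_V^4-2\tr(M_F^\dagger M_F)^2 .
\]

Gauge invariance of the superpotential means $W_Iu^{AI}=0$. Differentiating this once and twice gives
\begin{gather*}
\sum_A|\cW u^A|^2=\bar F^\dagger C_2\bar F,\qquad
2\tr(\cW^\dagger\cW\cD)=-\phi^\dagger\cY\cD\phi,\\
Y_{IJK}u^{AI}u^{AJ}\bar F^K=\bar F^\dagger C_2\bar F-\bar F^T\cW C_2\phi .
\end{gather*}
With $\mathcal G=\sum_i\tr({\rm ad}\,D_i)^2$, the commutation relations of the generators give
\[
\tr S^2-\tr SS^T=\tfrac12\mathcal G,\qquad \tr(U\cD)=\phi^\dagger C_2\cD\phi-\tfrac12\mathcal G .
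\]
The four contributions are therefore
\begin{align*}
\tr K^2&=\tr(\cW^\dagger\cW)^2+\tr S^2+\tr\cD^2+2\bar F^\dagger C_2\bar F-\phi^\dagger\cY\cD\phi+2\phi^\dagger C_2\cD\phi-\mathcal G,\\
\tr B^\dagger B&=\bar F^\dagger\cY\bar F+\tr SS^T+2\bar F^\dagger C_2\bar F-2\,{\rm Re}\,\bar F^T\cW C_2\phi,\\
\tr M_V^4&=2\tr S^2+2\tr SS^T,\\
\tr(M_F^\dagger M_F)^2&=\tr(\cW^\dagger\cW)^2+8\bar F^\dagger C_2\bar F+8\tr S^2 .
\end{align*}
They add up to
\begin{equation}\label{strm4}
\begin{split}
\Str M^4={}&2\tr\cD^2-6\mathcal G-8\bar F^\dagger C_2\bar F+2\bar F^\dagger\cY\bar F\\
&-2\phi^\dagger\cY\cD\phi+4\phi^\dagger C_2\cD\phi-4\,{\rm Re}\,\bar F^T\cW C_2\phi .
\end{split}
\end{equation}

It remains to extract the terms without a factor $N_i$. We write $\doteq$ for equality up to terms that contain one. The operator $\cD$ acts as $\Phi_\alpha\mapsto D_{t(\alpha)}\Phi_\alpha-\Phi_\alpha D_{s(\alpha)}$, so
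\[
\tr\cD^2\doteq-2\sum_\alpha\tr D_{s(\alpha)}\tr D_{t(\alpha)},\qquad
\mathcal G\doteq-2\sum_i(\tr D_i)^2 .
\]
On a bifundamental, $C_2$ is linear in the ranks. On an adjoint, $C_2\Phi=g_i^2(N_i\Phi-\tr\Phi\cdot1)$. The matrix $Y\bar F$ acts as
\[
\delta_\beta\ \mapsto\ y_{\alpha\beta\gamma}\,\delta_\beta F_\gamma^\dagger+y_{\beta\alpha\gamma}\,F_\gamma^\dagger\delta_\beta ,
\]
and in its squared norm only the cross term is free of ranks. Thus
\[
\bar F^\dagger C_2\bar F\doteq-\sum_\gamma g_\gamma^2\,|\tr F_\gamma|^2,\qquad
\bar F^\dagger\cY\bar F\doteq2\sum y_{\alpha\beta\gamma}\,\bar y_{\beta\alpha\gamma'}\tr F_\gamma^\dagger\,\tr F_{\gamma'} ,
\]
where $\gamma,\gamma'$ run over adjoints and $g_\gamma$ is the coupling of the corresponding node.

The same expressions show that every term in the second line of (\ref{strm4}) contains a rank, $\tr\Phi$ or $\tr\Phi^\dagger$. That line drops out. Setting
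\[
d_i=\tr_i(QD_i),\qquad f_\gamma=\tr(QF_\gamma),
\]
we arrive at
\begin{equation}\label{Cformula}
\cC=12\sum_id_i^2-4\sum_\alpha d_{s(\alpha)}d_{t(\alpha)}
+8\sum_\gamma g_\gamma^2|f_\gamma|^2
+4\sum y_{\alpha\beta\gamma}\,\bar y_{\beta\alpha\gamma'}\,\bar f_\gamma f_{\gamma'} .
\end{equation}
This completes the proof of Statement 2.

Three checks are available.
\begin{itemize}
\item With $\mathcal N=2$ couplings, (\ref{Cformula}) becomes $8\sum_i\vec d_i^{\,2}-8\sum_{\rm hypers}\vec d_i\cdot\vec d_j$, where $\vec d_i=(d_i,\,g_i{\rm Re}f_i,\,g_i{\rm Im}f_i)$. It is invariant under ${\rm SU}(2)_R$, as it must be.
\item With $\mathcal N=4$ couplings it vanishes, in agreement with finiteness.
\item Take $\U(2)\times\U(2)$ with equal couplings $g$ and one bifundamental ${\rm diag}(v,0)$ of soft squared mass $-x$, where $x=g^2v^2$. This is a saddle point, which suffices to test the algebra. Let $Q={\rm diag}(1,-1)$ on both nodes. Four sectors with $q_aq_b=-1$ each contain a vector of squared mass $x/2$ and two fermion states of squared mass $x$. Two sectors with $q_aq_b=1$ each contain a scalar of squared mass $-x$. All other states cancel or are massless. Directly, $\cC=-4(\frac34-2)x^2+2x^2=7x^2$. Eq.~(\ref{Cformula}) with $d_1=-d_2=x/2$ also gives $7x^2$.
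\end{itemize}

\subsection{A lower bound from the $W$ mass}

Up to a multiple of the identity, $D_i/g_i^2$ is the restriction to node $i$ of $\frac12\sum_\alpha[\Phi_\alpha,\Phi_\alpha^\dagger]$. Since $Q$ is traceless and commutes with the vevs,
\begin{equation}\label{constraint}
\sum_i d_i/g_i^2=0 .
\end{equation}

Consider three gauge nodes, with $w_{ij}$ bifundamentals of either orientation between nodes $i$ and $j$. Let node $i$ carry $w_{ii}$ adjoints without vevs or Yukawa couplings, so that $f_\gamma=0$. Such adjoints can keep the trace-U(1)'s from becoming tachyonic \cite{AGVM}. For $x_i=d_i/g_i^2$, Eq.~(\ref{constraint}) gives $-2x_ix_j=x_i^2+x_j^2-x_k^2$, where $i,j,k$ are distinct. Therefore
\begin{equation}\label{three}
\cC=\sum_i\Big[4(3-w_{ii})g_i^4+2\big(w_{ij}g_i^2g_j^2+w_{ik}g_i^2g_k^2-w_{jk}g_j^2g_k^2\big)\Big]x_i^2 .
\end{equation}
When the three brackets are positive, nothing can cancel.

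In the $\U(4)\times\U(3)\times\U(2)$ model of \cite{KL}, every pair of nodes is joined by the same number of fields. A supersymmetric version with $w_{ij}=w$, $w_{ii}\le1$ and equal couplings has $\cC\ge(8+2w)\sum_id_i^2$.

The bound can be tied to a measured mass. Take $\U(4)\times\U(2)_L\times\U(2)_R$ with the traceless generator $Q=T_{3L}+T_{3R}+\frac12(B-L)$. Include three generations, three mirror generations to make the theory vector-like as in \cite{KL,JKR}, a conjugate pair of $(4,1,\bar2)$ Higgs fields, and a conjugate pair of bidoublets. Then $w_{4L}=6$, $w_{4R}=8$ and $w_{LR}=2$.

Let $v_u^2$ and $v_d^2$ be the total squared vevs with $T_{3L}=-\frac12$ and $+\frac12$, and let $\tan\beta=v_u/v_d$. Neglecting $W_L$--$W_R$ mixing in $m_W$,
\[
|d_L|=\tfrac14g_L^2\,|v_u^2-v_d^2|=\tfrac12m_W^2\,|\cos2\beta| .
\]
For equal couplings and $w_{ii}\le1$, we minimise (\ref{three}) subject to $d_4+d_L+d_R=0$ and find
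\begin{equation}\label{PS}
\cC\ \ge\ 32d_4^2+8d_L^2+16d_R^2\ \ge\ \tfrac{56}{3}\,d_L^2\ =\ \tfrac{14}{3}\,m_W^4\cos^22\beta .
\end{equation}
This holds in any vacuum of such a model that leaves $Q$ unbroken, whatever the remaining superpotential and soft terms. It gives $\cC>m_W^4$ for $\tan\beta\ge2$.

\subsection{An example with an adjoint Higgs field}

If $\tr(Q\langle\Phi\rangle)\neq0$, the soft terms enter $\cC$ directly. Take $\U(2)$ with $W=\lambda\tr(\Phi^3/3-v^2\Phi)$, vev ${\rm diag}(v,-v)$, gaugino mass $m_\lambda>0$ and $Q=\frac12\sigma_3$. The neutral chiral multiplets stay degenerate. The charged fermions have masses $m_\pm$ with $m_+m_-=m_W^2$ and $m_+-m_-=m_\lambda$. Hence
\begin{equation}
\cS(t;Q,Q)=1+e^{-tm_+^2}+e^{-tm_-^2}-e^{-tm_\lambda^2}-2e^{-tm_W^2},
\qquad \cC=4m_W^2m_\lambda^2 .
\end{equation}
The triple $(m_+^2,m_-^2,0)$ majorises $(m_W^2,m_W^2,m_\lambda^2)$. Strict convexity of the exponential then gives $\cS>0$ for all $t>0$. By (\ref{master}), $\Pi_2(Q,Q)<0$ for every $z$, $n$, $R$ and $\Lambda$.

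The spectrum is symmetric under exchange of the two blocks, so $\Pi_2(Q,1)=0$. This photon does not mix with the trace-U(1) at all, and it is defective nonetheless.

\section{Universal extra dimensions and power law growth in the IR}\label{sec:extra}

\subsection{The small momentum law}

By Statement 2, a traceless $Q$ has $\cS(t;Q,Q)=\frac12\cC t^2+O(t^3)$. In particular $\cS/t^2$ is bounded on $(0,\infty)$.

For $n=0$ we insert
\[
K_2(y)=\frac2{y^2}-\frac12-\frac{y^2}8\Big(\ln\frac y2+\gamma_E-\frac34\Big)+O(y^4\ln y)
\]
into (\ref{bessel}). The first two terms drop out, leaving
\begin{equation}\label{CW}
\Pi_2(Q,Q)=\frac{z^2}{32\pi^2}\Str\Big[Q_LQ_RM^4\Big(\ln\frac{M^2}{\mu^2}-\frac32\Big)\Big]+O(z^4\ln z),
\qquad \mu=\frac{2e^{-\gamma_E}}{z}.
\end{equation}
This is the first line of (\ref{law}). By (\ref{rule}), the leading term equals $z^2\,\partial_\epsilon^2V_{\rm CW}$, where $V_{\rm CW}$ is the Coleman--Weinberg energy at the scale $\mu$. A traceless $Q$ leaves the ranks $N_i$ fixed. The defect thus measures the curvature of the vacuum energy as the multiplicities $\nu_a$ are redistributed within a single theory.

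For $n\ge1$, Poisson summation gives $\Theta(t)=(\pi R^2/t)^{n/2}+\delta\Theta(t)$. The remainder $\delta\Theta$ is bounded, and is exponentially small as $t\to0$. Its integral in (\ref{master}) converges at $\rho=0$, so it contributes $O(z^2)$. In the other term we substitute $t=\rho^2s$:
\begin{equation}\label{bulk}
-\frac{z^2}{16\pi^2}\Big(\frac{\pi R^2}{\rho^2}\Big)^{n/2}
\int_0^\infty\frac{ds}{s^{1+n/2}}\,e^{-1/4s}\,\frac{\cS(\rho^2s)}{(\rho^2s)^2}.
\end{equation}
By dominated convergence the integral tends to $\frac12\cC\,2^n\,\Gamma(n/2)$ as $\rho\to0$. Setting $\rho=z$ proves Statement 3.

\subsection{Mixing with the trace-U(1) factors}\label{sec:mixing}

We must check that mixing with the other massless U(1) fields does not undo this result. Let $\Sigma(T,T')=\Str[T_LT'_RM^2]$. Bosons and fermions are equal in number in every sector, so $\cS=-t\Sigma+O(t^2)$. The substitution used in (\ref{bulk}) then gives
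\begin{equation}
\Pi_2(T,T')=\kappa\,[\Sigma(T,T')+o(1)],\qquad
\kappa=\frac{(4\pi)^{n/2}\,\Gamma(1+\frac n2)}{4\pi^2}\Big(\frac Rz\Big)^n .
\end{equation}
This is the trace-U(1) term of \cite{source,AJKR}.

The photon lies in the kernel of $\Sigma$ in both cases of interest. In a vector-like theory the D-terms cancel in (\ref{strm2}), so $\Sigma(Q,T)=0$ for all $T$. In a chiral theory, a negative eigenvalue of $\Sigma$ would make one U(1) tachyonic at low momentum. If there is no such tachyon, then $\Sigma\ge0$, and $\Sigma(Q,Q)=0$ again implies $\Sigma(Q,T)=0$. We assume that $Q$ spans the kernel, so that there is a single photon candidate.

It follows that $\Pi_2(Q,T)=O(\kappa z^2\ln z)$, while $\Pi_2/\kappa$ is invertible on a complement of $Q$. Eliminating the complement, the light mode is $Q+O(z^2\ln z)$. Its $\Pi_2$ differs from $\Pi_2(Q,Q)$ by $O(\kappa z^4\ln^2z)$. This is negligible against (\ref{law}), which is of order $\cC\kappa z^2$ or larger.

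For the kinetic term, take $n\le2$ and $\tr(Q\langle\Phi\rangle)=0$. By (\ref{replace}), the supertrace in $\Pi_1^{\rm np}(Q,Q)$ has no terms of order $t^0$ or $t^1$. So $\Pi_1(Q,Q)$ tends to its commutative value $1/e^2$ as $z\to0$. The admixture of the other fields changes it by $O(z^2\ln^3z)$ at most. The $k^2$ dependence of $\Pi_2(Q,Q)$ brings a further factor $t$ into (\ref{master}) and is of order $z^2\ln z$.

To first order in the shift, the polarisation along $\tilde k$ therefore obeys
\begin{equation}\label{disp}
\omega^2=\vec k^{\,2}+m_\gamma^2,\qquad
m_\gamma^2=e^2\,\Pi_2(Q,Q)\simeq
\begin{cases}
-\dfrac{\alpha\,\cC}{4}\,\dfrac{\omega}{M_c\MNC^2}, & n=1,\\[2ex]
-\dfrac{\alpha\,\cC}{2}\,\dfrac{1}{M_c^2}, & n=2,
\end{cases}
\end{equation}
with $\alpha=e^2/4\pi$. For $n=2$ the parameter $\theta$ selects the affected polarisation but has dropped out of the mass. For $\cC>0$, as in (\ref{PS}), the mass is tachyonic.

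\section{Vacuum birefringence and stronger constraints}\label{sec:bounds}

Over a distance $L$ the two polarisations acquire the relative phase
\[
\delta=\frac{|m_\gamma^2|\,L}{2\omega}=\omega L\,|\Delta n| ,
\]
where $\Delta n$ is the difference of their refractive indices. This phase converts linear into circular polarisation. Distant active galaxies show substantial linear and very little circular polarisation in the optical band \cite{GBK}. The test applies even when $\delta$ is independent of frequency, as it is for $n=1$. A phase large enough to average out would leave all sources polarised along fixed axes, which is not seen either.

We use the order-of-magnitude criterion $\delta\lesssim1$ at $\omega=2$ eV and $L=1\,{\rm Gpc}=1.6\times10^{41}\GeV^{-1}$, for a generic direction. We keep the assumptions of Sect.~\ref{sec:mixing} and write $c=|\cC|/m_W^4$.

Eq.~(\ref{disp}) requires $z\ll R$, that is, $\omega\ll\MNC^2/M_c$. The decoupling of the trace-U(1)'s in \cite{source} already demands this at 100 GeV. It also requires $zM\ll1$ for the zero-mode masses. At optical frequencies and $\MNC\ge1$ TeV this holds for $M\ll10^{14}$ GeV. The corrections to (\ref{disp}) depend differently on $\omega$, and we assume that they do not cancel it across the observed band.

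\paragraph{One extra dimension.} Here $\delta=\alpha|\cC|L/(8M_c\MNC^2)$, so
\begin{equation}\label{b1}
M_c\,\MNC^2\gtrsim6\times10^{45}\,c\ {\rm GeV}^3 .
\end{equation}
For any $M_c\le10^{19}$ GeV this gives
\begin{equation}
\MNC\gtrsim2\times10^{13}\,\sqrt c\ {\rm GeV},
\end{equation}
ten orders of magnitude above the bound of \cite{source,AJKR} when $c\sim1$. For $M_c\sim1$ TeV and $c\sim1$ it pushes $\MNC$ beyond the Planck mass. Keeping both scales at a few TeV would require $c\lesssim10^{-35}$.

\paragraph{Two extra dimensions.} Here $\delta=\alpha|\cC|L/(4\omega M_c^2)$, so
\begin{equation}\label{b2}
M_c\gtrsim2\times10^{27}\,\sqrt c\ {\rm GeV},
\end{equation}
independently of $\MNC$. No sub-Planckian compactification scale is allowed unless $c\lesssim10^{-17}$.

\paragraph{A finite cutoff.} The bounds (\ref{b1}) and (\ref{b2}) involve loop momenta of order $1/z$, far above $M_c$, where the higher-dimensional theory may be strongly coupled. The power-law decoupling of \cite{AJKR} has the same limitation. It can be avoided by cutting the theory off at a scale $\Lambda\gg M_c,M$ below strong coupling. For $z\ll1/\Lambda$, Eq.~(\ref{bulk}) gives
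\begin{equation}
\Delta n\simeq\frac{n\,\alpha\,\cC}{8\MNC^4}\Big(\frac{\Lambda}{M_c}\Big)^n,\qquad n=1,2 .
\end{equation}
The gamma-ray limit $|\Delta n|\lesssim10^{-37}$ \cite{KM}, also used in \cite{AJKR2}, then implies
\begin{equation}
\MNC\gtrsim2\times10^{10}\,c^{1/4}\,(\Lambda/M_c)^{n/4}\ {\rm GeV}.
\end{equation}
This assumes no accidental cancellation against threshold terms, which are also frequency independent here. Lower values of $\MNC$, for which $z\gtrsim1/\Lambda$, do not help, because $z^2/\rho^n$ increases with $z$. The TeV window is thus closed in this version too.

\paragraph{Four dimensions.} By (\ref{CW}), the threshold terms cancel in the difference
\begin{equation}
\Delta n(\omega_1)-\Delta n(\omega_2)=\frac{\alpha\,\cC}{8\pi\MNC^4}\,\ln\frac{\omega_2}{\omega_1}.
\end{equation}
Optical and gamma-ray limits, with $\omega_2/\omega_1\sim10^5$ and generic lines of sight, give $\MNC\gtrsim2\times10^9\,c^{1/4}$ GeV. This is weaker than the four-dimensional bound of \cite{source}. However, it does not depend on whether the trace-U(1)'s couple to matter.

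\section{Conclusions}

Tracelessness in the microscopic gauge group does not protect a photon from UV/IR mixing. In a Higgs vacuum each massless U(1) is a combination of the trace-U(1)'s of the unbroken factors. Once their superpartners are massive, none of these combinations keeps both polarisations on the light cone. This extends the one-loop no-go argument of \cite{source,JKR} to every embedding of the photon and every tuning of the soft terms.

For a traceless photon the first two mass supertraces cancel, and the quartic one, $\cC$, takes over. With fundamental and bifundamental Higgs fields it is a quadratic form in the auxiliary fields. For the Pati--Salam content of Sect.~\ref{sec:traceless} it is bounded below by electroweak symmetry breaking alone. Kaluza--Klein towers multiply its effect by the same power that decouples the trace-U(1)'s. For $|\cC|\sim m_W^4$, one extra dimension then requires $\MNC\gtrsim2\times10^{13}$ GeV, and two are excluded in the absence of a cutoff.

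These conclusions hold at one loop and for towers of the type used in \cite{AJKR}. The numerical bounds scale with $\cC$, which can vanish, for example when all $d_i$ and $f_\gamma$ do. Statement 1 still guarantees a defect in that case, but its size is set by the subleading terms of (\ref{master}) and has to be examined model by model.

\end{document}
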